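\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\omega_R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
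\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ul}{\operatorname{Ul}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Annihilators of (co)Homology and the Blow-up]{Annihilators of (co)Homology and the Blow-up of a Ring of Minimal Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Cohen-Macaulay local ring of minimal multiplicity and dimension $d\ge 1$. We show that annihilation by $\m$ of several (co)homology modules attached to a maximal Cohen-Macaulay module is equivalent to local freeness of its strict transform on the blow-up of $\m$. In dimension one, this extends a theorem of Lyle-Maitra from homogeneous ideals in numerical semigroup rings to all ideals of positive grade in all such $R$. We then take up a question of Dao-Kobayashi-Takahashi: if $\m\Ext^i_R(\w,R)=0$ for all $i>0$, is $R$ nearly Gorenstein? For generically Gorenstein rings of minimal multiplicity, we prove that the answer is affirmative in dimension $d$ if and only if $d=1$ or $d\ge 6$. In each of the other four dimensions we find all multiplicities for which a counterexample exists.
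\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen-Macaulay local ring with canonical module $\w$. The commutative Tachikawa conjecture predicts that $R$ is Gorenstein as soon as $\Ext^i_R(\w,R)$ vanishes for every $i>0$. It is a theorem when $R$ is generically Gorenstein \cite{ABS05}. The non-Gorenstein locus of $R$ is cut out by the trace ideal $\tr_R(\w)$, the sum of the images of all maps $\w\to R$, and following \cite{HHS19} one calls $R$ \emph{nearly Gorenstein} if $\m\subseteq\tr_R(\w)$. Dao-Kobayashi-Takahashi proposed the following counterpart of the conjecture \cite[Question 4.3]{DKT21}.

\begin{question}\label{dkt}
Does the condition that $\m\Ext^i_R(\w,R)=0$ for all $i>0$ imply that $R$ is nearly Gorenstein?
\end{question}

For generically Gorenstein rings, the answer is yes when the type is at most $2$ \cite[Theorem 4.4]{DKT21} and when $\tr_R(\w)$ is radical \cite[Theorem C]{Es24}. Lyle-Maitra found a one-dimensional counterexample of almost minimal multiplicity, and proved that no numerical semigroup ring of minimal multiplicity is a counterexample. The latter is a consequence of their main theorem \cite[Theorem 1.2]{LM24}. For a nonprincipal homogeneous ideal $I$ in such a ring, it says that $\tr_R(I)=\m$ exactly when $\m$ kills any one of several modules built from $I$, and also exactly when the first syzygy of $I$ is a sum of suitably shifted copies of $\m$. Modules with trace $\m$ over rings of minimal multiplicity have since been studied in \cite{CCHK25,LLM26}, and nearly Gorenstein rational surface singularities in \cite{MOWY25}. We are not aware of an extension of the Lyle-Maitra theorem beyond numerical semigroup rings.

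In this work we remove the semigroup, the grading, and the restriction on the dimension. The annihilation conditions all turn out to express one property of the blow-up of $\m$ (see Theorem \ref{ideals}):

\begin{theorem}\label{intro1}
Let $R$ be a Cohen-Macaulay local ring of minimal multiplicity and dimension $d\ge1$, and let $X$ be the blow-up of $\m$. Let $I$ be an ideal of positive grade which is maximal Cohen-Macaulay as a module. The following are equivalent:
\begin{enumerate}
\item $I\cO_X$ is invertible.
\item $\m\Ext^i_R(I,N)=0=\m\Tor_i^R(I,N)$ for all $i\ge d$ and all $R$-modules $N$.
\item $\m\Tor_1^R(I,R/I)=0$.
\item $\m B_1(I)\subseteq IZ_1(I)$, where $B_1$ and $Z_1$ are the Koszul boundaries and cycles.
\item \textup{(When $\w$ exists.)} The module $\Ext^i_R(I,\Hom_R(I,\w))$ has finite length for $0<i<d$ and is killed by $\m$ for $i=d$.
\item \textup{(When $d=1$ or $\operatorname{char}k\ne2$.)} $\m\bigwedge^2_R(I)=0$.
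\end{enumerate}
If $d=1$ and $I$ is not principal, they are also equivalent to each of the following:
\begin{enumerate}
\item[(7)] $\tr_R(I)=\m$.
\item[(8)] $\Omega^1_R(I)\cong\m^{\oplus(\mu_R(I)-1)}$.
\item[(9)] \textup{(When $I$ has a principal reduction $(x)$.)} $(x:I)=\m$.
\end{enumerate}
The same holds with any reduction of $\m$ in place of $\m$ in $(2)$--$(6)$.
\end{theorem}

When $d=1$ every ideal of positive grade is maximal Cohen-Macaulay, so this contains \cite[Theorem 1.2]{LM24}; see Remark \ref{graded}. The equivalence of $(1)$ and $(2)$ has a version for all maximal Cohen-Macaulay modules (Theorem \ref{modules}).

For a canonical ideal, condition $(1)$ says that $X$ is Gorenstein. Question \ref{dkt} then becomes a problem about the exceptional divisor of $X$, which we solve (see Theorems \ref{positive} and \ref{negative}):

\begin{theorem}\label{intro2}
Call a pair $(d,e)$ of positive integers \emph{exceptional} if either $d\in\{2,3\}$ and $e\ge4$, or $d\in\{4,5\}$ and $e=4$. Consider generically Gorenstein Cohen-Macaulay local rings $R$ of minimal multiplicity that have a canonical module, dimension $d$, and multiplicity $e$.
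\begin{enumerate}
\item If $(d,e)$ is not exceptional and $\m\Ext^i_R(\w,R)=0$ for $1\le i\le d$, then $R$ is nearly Gorenstein.
\item If $(d,e)$ is exceptional, then some such $R$ satisfies $\m\Ext^i_R(\w,R)=0$ for all $i>0$ and is not nearly Gorenstein.
\end{enumerate}
\end{theorem}

Thus, for this class of rings, Question \ref{dkt} has an affirmative answer exactly in dimensions $d=1$ and $d\ge6$. In each of the other four dimensions there is a counterexample that is a normal domain with an isolated singularity (Remark \ref{normal}). Removing the generically Gorenstein hypothesis, even for $d=1$, would prove the Tachikawa conjecture for all finite dimensional commutative local algebras (Remark \ref{generic}).

The paper is organized as follows. Section \ref{background} fixes notation and records standard tools. In Section \ref{prelim}, we study strict transforms of maximal Cohen-Macaulay modules (Section \ref{strict}), and then use Ulrich sheaves to prove a structure result for Gorenstein schemes of minimal degree, which may be reducible and nonreduced (Section \ref{mindeg}). The affirmative results are proved in Section \ref{main}, and the counterexamples are built in Section \ref{counter}.

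\section{Background and Notation}\label{background}

Unless otherwise stated, $(R,\m,k)$ is a Cohen-Macaulay local ring of dimension $d\ge1$ and multiplicity $e$ which has \emph{minimal multiplicity}, meaning $\mu_R(\m)=e+d-1$. We set
\[n:=d-1,\qquad r:=e-1.\]
If $R$ is not regular, its type is $r$. Modules are finitely generated, $\mu_R(M)$ is the minimal number of generators of $M$, and $\Omega^i_R(M)$ is its $i$th minimal syzygy. We abbreviate maximal Cohen-Macaulay to MCM, and allow the zero module. An MCM module is \emph{Ulrich} if $\mu_R(M)$ equals the multiplicity $e_R(M)$. We write $(-)^*$ for the dual of a module or a vector bundle, and $(-)^\vee:=\Hom_R(-,\w)$.

Apart from conditions $(7)$--$(9)$ of Theorem \ref{intro1}, which we treat over an arbitrary residue field, the hypotheses and conclusions of our affirmative results are unaffected by the faithfully flat extension $R\to R[T]_{\m R[T]}$. So we assume that $k$ is infinite, and fix a parameter ideal $J$ with $\m^2=J\m$.

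Let $I$ be an ideal with minimal free cover $F\to I$, so that $Z_1(I)=\Omega^1_R(I)$. We identify $\Tor_1^R(I,R/I)$ with the kernel of $I\otimes_RI\to I^2$. It contains the image of
\[\iota:\textstyle\bigwedge^2_R(I)\to I\otimes_RI,\qquad u\wedge v\mapsto u\otimes v-v\otimes u.\]
The isomorphism $I\otimes_RI\cong IF/IZ_1(I)$ carries this image to $B_1(I)/IZ_1(I)$; compare \cite[Proposition 2.1]{LM24}. If $2$ is a unit, then $\iota$ is injective. Over any local ring, $\iota=0$ forces $I$ to be principal, as one sees after tensoring with the residue field.

Let $G:=\gr_\m(R)$ and $X:=\Proj R[\m t]$, and let $E:=\Proj G$ be the exceptional divisor, so that $\cO_X(1)=\m\cO_X=\cO_X(-E)$. All closed points of $X$ lie on $E$, and $X\setminus E$ is the punctured spectrum of $R$. The initial forms of the $d$ generators of $J$ generate a Noether normalization $S\subseteq G$, which defines a finite map $\pi:E\to\PP^n$. The \emph{strict transform} $\wt M$ of a module $M$ is the sheaf on $X$ associated to $\bigoplus_{j\ge0}\m^jM$. Local equations of $E$ are nonzerodivisors on $\wt M$, and $\wt M|_E$ is the sheaf associated to $\gr_\m(M)$. For an ideal $I$ we have $\wt I=I\cO_X$.

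We call a coherent sheaf $\cF$ on $X$, or on a projective scheme over a field, \emph{acyclic} if $\RG(\cF)=0$, and \emph{$0$-regular} if $H^i(\cF(j))=0$ whenever $i\ge1$ and $j\ge-i$. A \emph{linear resolution} of $\cF$ is an exact sequence
\[\cdots\to\cO(-2)^{\oplus \beta_2}\to\cO(-1)^{\oplus \beta_1}\to\cO^{\oplus \beta_0}\to\cF\to0.\]
We record two standard lemmas.

\begin{lem}\label{reg}
Let $\cF$ and $\cG$ be coherent sheaves.
\begin{enumerate}
\item If $\cF$ has a linear resolution, $\cG$ is $0$-regular, and one of them is locally free, then $\cF\otimes\cG$ is $0$-regular.
\item Suppose $\cF$ is a sheaf on $X$ on which local equations of $E$ are nonzerodivisors, and let $i\ge1$. If $H^i(E,\cF|_E(j))=0$ for all $j\ge j_0$, then $H^i(X,\cF(j))=0$ for all $j\ge j_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In $(1)$, the resolution stays exact after tensoring with $\cG(j)$, and $H^{i+p}(\cG(j-p))=0$ for $p\ge0$, $i\ge 1$ and $j\ge-i$. The claim follows as the cohomological dimension is finite. For $(2)$, use Serre vanishing and descending induction on $j$ with the sequence
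\begin{equation}\label{restrict}
0\to\cF(j+1)\to\cF(j)\to\cF|_E(j)\to0.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{duality}
Let $R$ be any Cohen-Macaulay local ring of dimension $d$ with a canonical module. Suppose $M$ is locally free on the punctured spectrum and $N$ is MCM. Then for $i\le d$, the Matlis dual of $\Ext^i_R(M,N^\vee)$ is $H^{d-i}_\m(M\otimes_RN)$.
\end{lem}

\begin{proof}
We have $\RHom_R(M,N^\vee)\cong\RHom_R(M\otimes^{\mathbf L}_RN,\w)$. For $j\ge1$ the module $\Tor_j^R(M,N)$ has finite length, so it contributes to the right side only in degree $d+j$. Hence $\Ext^i_R(M,N^\vee)\cong\Ext^i_R(M\otimes_RN,\w)$ for $i\le d$, and local duality applies.
\end{proof}

\section{Preliminary Results}\label{prelim}

This section has two parts. The first is used in all of our proofs. The second is needed only for Theorem \ref{intro2} $(1)$ in dimension at least $4$.

\subsection{Strict Transforms}\label{strict}

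That syzygies of MCM modules over $R$ are Ulrich is known \cite[Theorem B]{KT19}, and strict transforms of Ulrich modules were used for a different purpose in \cite{IMWZ24}. We need the following precise form of these ideas.

\begin{lem}\label{transform}
Let $M$ be an MCM module with minimal free cover $F\to M$, and set $\Omega:=\Omega^1_R(M)$.
\begin{enumerate}
\item As an $S$-module, $\gr_\m(M)\cong S^{\oplus\mu_R(M)}\oplus S(-1)^{\oplus(e_R(M)-\mu_R(M))}$.
\item The sheaf $\wt M(1)$ is $0$-regular, and $H^0(X,\wt M(j))=\m^jM$ for $j\ge1$. If $M$ is Ulrich, then $\wt M$ and $\wt M|_E$ are $0$-regular and $H^0(X,\wt M)=M$.
\item The module $\Omega$ is Ulrich, and there is an exact sequence
\begin{equation}\label{syz}
0\to\wt\Omega(-1)\to F\otimes_R\cO_X\to\wt M\to0.
\end{equation}
Consequently $\wt M$ has a linear resolution.
\end{enumerate}
\end{lem}

\begin{proof}
As $\m^2=J\m$, we have $\gr_\m(M)/S_+\gr_\m(M)=M/\m M\oplus\m M/JM$. This has length $e_R(M)$, which is the rank of $\gr_\m(M)$ over $S$. Claim $(1)$ follows.

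For $(2)$, the regularity statements hold on $E$ by $(1)$ and the cohomology of $\PP^n$, and they lift to $X$ by Lemma \ref{reg} (2). By $(1)$ again, $\m^jM/\m^{j+1}M\to H^0(E,\wt M|_E(j))$ is bijective for $j\ge1$, and for $j=0$ if $M$ is Ulrich. The map $\m^jM\to H^0(X,\wt M(j))$ is bijective for $j\gg0$, so descending induction with \eqref{restrict} gives the rest.

For $(3)$, the ideal $J$ is generated by a sequence that is regular on $R$ and on $M$. So for $j\ge1$ we have $\Tor_1^R(M,R/J^j)=0$, that is, $\Omega\cap J^jF=J^j\Omega$. Since $\Omega\subseteq\m F$, we get
\[\m^j\Omega\subseteq\Omega\cap\m^{j+1}F\subseteq\Omega\cap J^jF=J^j\Omega,\]
and all of these are equal. The case $j=1$ shows that the MCM module $\Omega$ is Ulrich. The exact sequences $0\to\m^j\Omega\to\m^{j+1}F\to\m^{j+1}M\to0$ give \eqref{syz}.
\end{proof}

In particular, $G\cong S\oplus S(-1)^{\oplus r}$, so $G$, $E$ and $X$ are Cohen-Macaulay.

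\begin{lem}\label{canonical}
Suppose $R$ is not regular and has a canonical module. Then $\gr_\m(\w)\cong\omega_G(n)$. Hence $\wt{\w}$ is invertible if and only if $E$ is Gorenstein, if and only if $X$ is Gorenstein.
\end{lem}

\begin{proof}
The $R/J$-module $\bar\omega:=\w/J\w$ is faithful with simple socle, and $\m/J$ is nonzero with square zero. So $\m\bar\omega$ is the socle of $\bar\omega$. It follows that $\gr_\m(\w)/S_+\gr_\m(\w)=\gr_\m(\bar\omega)$ has simple socle. Its length is $e$, so it is the injective hull of $k$ over $G/S_+G$. As $\gr_\m(\w)$ is free over $S$, it is therefore a shift of $\omega_G$. The shift is determined by $\omega_G\cong\Hom_S(G,S(-d))\cong S(-n)^{\oplus r}\oplus S(-n-1)$.

Thus $\wt{\w}|_E\cong\omega_E(n)$. The last claim follows because $E$ contains all closed points and its local equations are regular on $\cO_X$ and on $\wt{\w}$.
\end{proof}

\subsection{Schemes of Minimal Degree}\label{mindeg}

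In this subsection $k$ is algebraically closed, $n\ge3$, $r\ge1$, and $E=\Proj G\subseteq\PP^{n+r}$, where $G$ is any standard graded Cohen-Macaulay $k$-algebra with Hilbert series $(1+rt)/(1-t)^{n+1}$. We fix a finite linear projection $\pi:E\to\PP^n$, so that $\pi_*\cO_E\cong\cO\oplus\cO(-1)^{\oplus r}$. A \emph{component} of $E$ is an irreducible component with its reduced structure.

By a \emph{smooth scroll} we mean $Y=\PP(\cO(b_1)\oplus\dots\oplus\cO(b_n))$ over $\PP^1$, with $1\le b_1\le\dots\le b_n$, in its tautological embedding. We let $\rho:Y\to\PP^1$ be the projection and set $\Phi:=\rho^*\cO(1)$. On a component $Y$ that is not a smooth scroll we set $\Phi:=\cO_Y$. The next lemma belongs to the theory of small schemes \cite{EGHP06}; we give a short proof of the part we use.

\begin{lem}\label{components}
Each component $Y$ is a variety of minimal degree in its linear span, and every line bundle on $Y$ has the form $\cO_Y(a)\otimes\Phi^c$. Any two components are joined by a chain of components in which consecutive members share a linear space of dimension $n-1$.
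\end{lem}

\begin{proof}
Let $\Pi$ be a general linear space of codimension $n$. The finite scheme $E\cap\Pi$ has length $r+1$ and spans $\Pi=\PP^r$, so its points are linearly independent. A reduced union $Z$ of components meets $\Pi$ in $\deg Z$ distinct points. Hence its span $\langle Z\rangle$ satisfies
\[\dim\langle Z\rangle\ge\deg Z+n-1.\]
For a single component the opposite inequality always holds, so each component has minimal degree. Taking $Z=Y\cup Y'$ now gives $\dim(\langle Y\rangle\cap\langle Y'\rangle)\le n-1$. So if $Y\cap Y'$ has dimension $n-1$, it is a linear space. The chains exist because a Cohen-Macaulay ring is connected in codimension one \cite{Ha62}.

By the theorem of del Pezzo and Bertini \cite{EH87}, a variety of minimal degree is projectively normal and arithmetically Cohen-Macaulay, and in dimension at least $3$ it is a smooth scroll, a linear space, a smooth quadric, or a cone. The Picard groups in the first three cases are well known to be as claimed. If $Y$ is a cone, a hyperplane missing a vertex point cuts out an integral divisor. Its complement is the spectrum of a positively graded normal domain, which has trivial Picard group. So $\cO_Y(1)$ generates $\Pic Y$.
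\end{proof}

A coherent sheaf $\cF$ on $E$ is \emph{Ulrich} if $\pi_*\cF$ is a direct sum of copies of $\cO_{\PP^n}$, or equivalently if $\cF(-j)$ is acyclic for $1\le j\le n$ \cite[Proposition 2.1]{ES03}. Maps between trivial bundles on $\PP^n$ are constant matrices, so Ulrich sheaves are closed under kernels and cokernels. They form an abelian category $\Ul(E)$ in which every object has finite length.

\begin{lem}\label{simple}
Every simple object of $\Ul(E)$ is an $\cO_Y$-module for some component $Y$.
\end{lem}

\begin{proof}
Let $Z$ be $E$ or a component. Then $\pi_*\cO_Z\cong\cO\oplus\cO(-1)^{\oplus(\deg Z-1)}$, so $\cO_Z(1),\dots,\cO_Z(n)$ is an exceptional sequence. For $\cF\in D^b(\operatorname{coh}Z)$, the complexes $\RHom(\cO_Z(j),\cF)$ have finite dimensional total cohomology. Mutation \cite{Bo89} therefore gives a semiorthogonal decomposition
\[D^b(\operatorname{coh}Z)=\langle\mathcal D,\cO_Z(1),\dots,\cO_Z(n)\rangle,\]
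where $\mathcal D$ consists of the $\cF$ with $\RG(\cF(-j))=0$ for $1\le j\le n$. By Beilinson's theorem \cite{Be78}, this condition says that $\pi_*\cF$ is a sum of shifts of $\cO$. As $\pi_*$ is exact, $\mathcal D$ is the category of complexes with Ulrich cohomology sheaves. So the Grothendieck group of coherent sheaves decomposes as
\[G_0(Z)=K_0(\Ul(Z))\oplus\textstyle\bigoplus_{j=1}^n\Z[\cO_Z(j)].\]
Define $\epsilon:G_0(Z)\to\Z^n$ by $[\cF]\mapsto(\chi(\cF(-j)))_{1\le j\le n}$. It vanishes on the first summand and is unitriangular on the second. Hence $K_0(\Ul(Z))$ maps isomorphically onto $\ker\epsilon$.

Let $W\subseteq G_0(E)$ be generated by the classes of Ulrich sheaves on components. For a subvariety $V\subseteq E$, let $A_V$ be the image of $G_0(V)$ in $G_0(E)$. Suppose a component $Y$ contains a linear space $\Lambda=\PP^{n-1}$. Then $\epsilon(A_\Lambda)=\Z^n$, by unitriangularity on $\cO_\Lambda(1),\dots,\cO_\Lambda(n)$. The first paragraph gives $W+A_Y=W+A_\Lambda$. By Lemma \ref{components}, $W+A_Y$ is thus independent of $Y$, and so by d\'evissage it is all of $G_0(E)$. Since $A_Y\cap\ker\epsilon\subseteq W\subseteq\ker\epsilon$, we conclude that $W=K_0(\Ul(E))$.

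This group is free on the simple objects. So every simple object is a composition factor of an Ulrich sheaf on some component $Y$, and is therefore an $\cO_Y$-module.
\end{proof}

Ulrich bundles on smooth scrolls are described completely in \cite{AHMP19}. The following simple statement is enough for us.

\begin{lem}\label{scroll}
Let $\cS$ be an Ulrich sheaf on a component $Y$. There is an integer $t\ge0$, equal to $0$ if $Y$ is not a smooth scroll, such that
\[\RG(\cS(-1)\otimes\Phi^c)\cong\RG(\PP^1,\cO(c-1))^{\oplus t}\quad\text{for all }c\in\Z.\]
\end{lem}

\begin{proof}
Since $\cS(-1)$ is acyclic, we may suppose $Y$ is a smooth scroll. The Leray spectral sequence over $\PP^1$ degenerates, so each $R^i\rho_*\cS(-1)$ is acyclic and has the form $\cO(-1)^{\oplus t_i}$. By the projection formula, it suffices to show $t_i=0$ for $i\ge1$.

The evaluation map $H^0(\cS)\otimes\cO_Y\to\cS$ is surjective, and $\pi_*$ of its kernel is a sum of copies of $\cO(-1)$. So the kernel twisted by $1$ is again Ulrich, and $\cS$ has a linear resolution on $Y$. Pushing forward by $\rho$ shows that $\Phi^{-1}(1)$ is $0$-regular. By Lemma \ref{reg} (1), so is $\cS\otimes\Phi^{-1}(1)$. Thus $H^{i+1}(\cS(-1)\otimes\Phi^{-1})=0$ for $i\ge1$. This group contains $H^1(\PP^1,\cO(-2))^{\oplus t_i}$, so $t_i=0$.
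\end{proof}

The following is the key to Question \ref{dkt} in high dimension.

\begin{prop}\label{pencil}
Suppose $E$ is Gorenstein, and set $L:=\omega_E(n)$ and $D:=L^{-1}(1)$. If $H^0(E,D^{-2})=0$, then at least one of $L$ and $D$ is generated by two global sections.
\end{prop}

\begin{proof}
The Artinian reduction of $G$ has its socle in degree $1$, so $\omega_G$ is generated in degree $n$ and $L$ is globally generated. On each component write $L|_Y\cong\cO_Y(a)\otimes\Phi^c$; then $a\ge0$. Since $n-1\ge2$, every map $\PP^{n-1}\to\PP^1$ is constant, so $\Phi$ is trivial on each linear $\PP^{n-1}$ in $Y$. By Lemma \ref{components}, $a$ is the same on all components.

We claim $a\le1$. Let $H$ be the hyperplane class. As $\pi_*L\cong\cO^{\oplus r}\oplus\cO(-1)$, the polynomial $\chi(\cO_E(j+1))-\chi(L(j))$ has leading term $2j^{n-1}/(n-1)!$. So $D\cdot H^{n-1}\cdot[E]=2$, and some component $Y$ of degree $\delta$ satisfies $L\cdot H^{n-1}\cdot Y<\delta$. If $Y$ is not a smooth scroll, the left side is $a\delta$. If $Y$ is a smooth scroll, then $L$ has degree $ab_1+c\ge0$ on a section of degree $b_1\le\delta/n$. The left side is then $a\delta+c\ge a(\delta-b_1)\ge\frac23a\delta$. In both cases $a\le1$.

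If $a=0$, the morphism defined by $L$ sends each component to a curve or a point, so two general sections generate $L$.

Suppose $a=1$, so that $D$ restricts to a power of $\Phi$ on each component. Fix a component $Y_0$. The surjection from $G$ to the coordinate ring of $Y_0$ splits over the Noether normalization $S$, and its kernel is a sum of copies of $S(-1)$. Dualizing gives an inclusion $\omega_{Y_0}(n)\subseteq L$ whose cokernel is Ulrich. Choose a filtration
\[\omega_{Y_0}(n)=L_0\subset L_1\subset\dots\subset L_s=L\]
with each $\cS_i:=L_i/L_{i-1}$ simple in $\Ul(E)$. By Lemma \ref{simple}, $\cS_i$ is a sheaf on a component $Y_i$. Write $D|_{Y_i}=\Phi^{c_i}$, and let $t_i$ be the integer attached to $\cS_i$ by Lemma \ref{scroll}. Consider the ideal sheaves $\cI_i:=L_i\otimes L^{-1}\subseteq\cO_E$. As $L^{-1}=D(-1)$, for all $p\in\Z$ we have
\begin{equation}\label{layers}
\RG\big((\cI_i/\cI_{i-1})\otimes D^p\big)\cong\RG\big(\PP^1,\cO((p+1)c_i-1)\big)^{\oplus t_i}.
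\end{equation}
Moreover, $\cI_0\otimes D^p$ is acyclic for all $p$, since it is Serre dual on $Y_0$ to an acyclic sheaf of the form $\cO_{Y_0}(1-n)\otimes\Phi^c$.

As $\cO_E$ is not acyclic, there is a least $i\ge1$ with $c_it_i\ne0$. Then $Y:=Y_i$ is a smooth scroll, and
\begin{equation}\label{acyclic}
\cI_{i-1}\otimes D^p\text{ is acyclic for all }p\in\Z.
\end{equation}
If $c_i<0$, then \eqref{layers} with $p=-2$ gives $0\ne H^0(\cI_i\otimes D^{-2})\subseteq H^0(D^{-2})$, contrary to hypothesis. So $c_i>0$, and $p=0$ gives $\dim_kH^0(\cI_i)=c_it_i>0$. Since $H^0(\cO_E)=k$, this forces $\cI_i=\cO_E$ and $c_i=t_i=1$. Now $\cO_E/\cI_{i-1}\cong\cS_i\otimes L^{-1}$ is a quotient of $\cO_Y$ with support of dimension $n$, so it equals $\cO_Y$. By \eqref{acyclic}, restriction gives isomorphisms
\[\RG(E,D^p)\cong\RG(Y,\Phi^p)\quad\text{for all }p\in\Z.\]

In particular $H^0(E,D)$ has a basis $\sigma_0,\sigma_1$ which generates $D|_Y=\Phi$. Let $K$ be the Koszul complex $D^{-2}\to(D^{-1})^{\oplus2}\to\cO_E$ of these sections, with $\cO_E$ in degree $0$. As $K|_Y$ is exact, $\RG(E,K)\cong\RG(Y,K|_Y)=0$. If $\sigma_0$ and $\sigma_1$ vanished at a common closed point $z$, the evaluation $\cO_E\to k(z)$ would factor through $K$, and so would be zero on global sections. This is absurd, so $\sigma_0,\sigma_1$ generate $D$.
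\end{proof}

\section{Main Results}\label{main}

We return to the notation of Section \ref{background}, and let $\q$ be any reduction of $\m$, possibly $\m$ itself. We begin with modules of arbitrary rank.

\begin{theorem}\label{modules}
For an MCM module $M$, the following are equivalent:
\begin{enumerate}
\item $\wt M$ is locally free.
\item $\m\Ext^i_R(M,N)=0=\m\Tor^R_i(M,N)$ for all $i\ge d$ and all $R$-modules $N$.
\item $\q\Ext^i_R(M,\Omega^i_R(M))=0$ for some $i\ge1$.
\end{enumerate}
When these hold, $\m H^0_\m(M\otimes_RN)=0$ for every MCM module $N$.
\end{theorem}

\begin{proof}
Assume $(1)$; we first prove the last assertion. Let $F\to M$ and $F'\to N$ be minimal free covers with kernels $\Omega$ and $\Omega'$. The sequence \eqref{syz} for $M$ is locally split. Tensoring it with the one for $N$ and twisting gives an exact sequence
\[0\to\wt\Omega\otimes\wt{\Omega'}(-1)\to(\wt\Omega\otimes F')\oplus(F\otimes\wt{\Omega'})\to F\otimes F'\otimes\cO_X(1)\to\wt M\otimes\wt N(1)\to0.\]
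By Lemma \ref{transform}, the bundle $\wt\Omega$ has a linear resolution and $\wt{\Omega'}$ is $0$-regular. So $H^1$ of the first term vanishes by Lemma \ref{reg} (1). The sequence of global sections is therefore exact at the third term. By Lemma \ref{transform} (2), this gives an injection
\[\m(M\otimes_RN)=\frac{\m(F\otimes F')}{\Omega\otimes F'+F\otimes\Omega'}\hookrightarrow H^0(X,\wt M\otimes\wt N(1)).\]
The target has no $\m$-torsion, because local generators of $\m\cO_X$ are regular on $\wt M\otimes\wt N$. Hence $\m H^0_\m(M\otimes_RN)\subseteq H^0_\m(\m(M\otimes_RN))=0$.

For $(1)\Rightarrow(2)$, let $N$ be arbitrary. As $M$ is locally free on the punctured spectrum, $\Tor_d^R(M,N)$ is a finite length submodule of $M\otimes_R\Omega^d_R(N)$. Since $\Omega^d_R(N)$ is MCM, $\m$ kills it. So $W:=\Omega^{d-1}_R(M)$ satisfies $\m\Tor_1^R(W,-)=0$. If $\Tr W$ is the Auslander transpose, then $\Tor_1^R(\Tr W,W)$ is the module of endomorphisms of $W$ modulo those that factor through a free module \cite[Lemma 3.9]{Yo90}. Thus multiplication on $W$ by any element of $\m$ factors through a free module, and $(2)$ follows.

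The implication $(2)\Rightarrow(3)$ is clear. Assume $(3)$, and let $W$ be obtained from $\Omega^{i-1}_R(M)$ by removing a maximal free summand. Let $F\to W$ be a minimal free cover. Each $q\in\q$ kills $\Ext^1_R(W,\Omega^1_R(W))$, so multiplication by $q$ on $W$ lifts to a map $W\to F$. The image lies in $\m F$ since $W$ has no nonzero free summand. We obtain maps $\wt W\to F\otimes\cO_X(1)\to\wt W(1)$ whose composite is multiplication by the section $q$ of $\cO_X(1)$. These sections generate $\cO_X(1)$ because $\q$ is a reduction, so $\wt W$ is locally free. By \eqref{syz}, the stalks of $\wt M$ have finite projective dimension. At closed points they are MCM by Lemma \ref{transform} (1), so they are free by the Auslander-Buchsbaum formula.
\end{proof}

\begin{theorem}\label{ideals}
Let $I$ be an ideal of positive grade that is MCM as a module. The following are equivalent:
\begin{enumerate}
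\item $I\cO_X$ is invertible.
\item $\q\Ext^i_R(I,N)=0=\q\Tor_i^R(I,N)$ for all $i\ge d$ and all $R$-modules $N$.
\item $\q\Tor_1^R(I,R/I)=0$.
\item $\q B_1(I)\subseteq IZ_1(I)$.
\item \textup{(When $\w$ exists.)} $\q\Ext^d_R(I,I^\vee)=0$, and $\Ext^i_R(I,I^\vee)$ has finite length for $0<i<d$.
\item \textup{(When $d=1$ or $\operatorname{char}k\ne2$.)} $\q\bigwedge^2_R(I)=0$.
\end{enumerate}
If $d=1$ and $I$ is not principal, then for any residue field they are also equivalent to each of:
\begin{enumerate}
\item[(7)] $\tr_R(I)=\m$.
\item[(8)] $\Omega^1_R(I)\cong\m^{\oplus(\mu_R(I)-1)}$.
\item[(9)] \textup{(When $I$ has a principal reduction $(x)$.)} $(x:I)=\m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F\to I$ be a minimal free cover with kernel $\Omega$. The equivalence of $(1)$ and $(2)$ is Theorem \ref{modules}. If they hold, then $I$ is locally free on the punctured spectrum, so $(5)$ follows. Also $\Tor_1^R(I,R/I)\subseteq H^0_\m(I\otimes_RI)$, so the last part of Theorem \ref{modules} gives $(3)$. Condition $(4)$ says that $\q$ kills the image of $\iota$. Hence each of $(3)$ and $(6)$ implies $(4)$, and $(4)$ implies $(6)$ when $\operatorname{char}k\ne2$.

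We show $(4)\Rightarrow(1)$. For $q\in\q$ and $u,v\in F$ we have
\[q(u\otimes v-v\otimes u)\in\Omega\otimes F+F\otimes\Omega.\]
Let $\cK$ be the kernel of $F\otimes\cO_X\to I\cO_X$. On the open set where $q$ generates $\m\cO_X$, the element $q$ is a nonzerodivisor, and $\Omega\subseteq\m F$ maps into $q\cK$. Cancelling $q$ shows that $u\otimes v$ and $v\otimes u$ have the same image in $I\cO_X\otimes I\cO_X$ there. These open sets cover $X$, so $I\cO_X$ is locally principal. It contains a nonzerodivisor, so it is invertible.

Next we show $(5)\Rightarrow(3)$. Suppose a prime $\p\ne\m$ is minimal in the nonfree locus of $I$, and let $h$ be its height. As $I$ has positive grade, $0<h<d$. The ideal $I_\p$ is not principal, so $\iota_\p\ne0$, and $\Tor_1^R(I,R/I)_\p$ is a nonzero finite length submodule of $I_\p\otimes I_\p$. Lemma \ref{duality} over $R_\p$ gives $\Ext^h_R(I,I^\vee)_\p\ne0$, a contradiction. So $I$ is locally free on the punctured spectrum. Then $\Tor_1^R(I,R/I)\subseteq H^0_\m(I\otimes_RI)$, and $\q$ kills the latter by Lemma \ref{duality}.

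Now let $d=1$, with $k$ arbitrary. Then $X=\Spec B$ for a finite extension $B$ of $R$ inside its total quotient ring. Lemma \ref{transform} (2) and flat base change give $\m B=\m$. This is an invertible ideal of a semilocal ring, so $\m=yB$ for a nonzerodivisor $y$. Put $F_B:=F\otimes_RB$ and let $K$ be the kernel of $F_B\to IB$. Then
\begin{equation}\label{yK}
\Omega=\m F\cap K=yF_B\cap K=yK.
\end{equation}
Inside $\bigwedge^2_B(F_B)$ we thus have $\m\bigwedge^2_R(F)=y\bigwedge^2_B(F_B)$ and $\Omega\wedge F=y(K\wedge F_B)$. Dividing by $y$ gives
\[\textstyle\m\bigwedge^2_R(I)\cong\bigwedge^2_B(IB),\]
so $(1)\Rightarrow(6)$ in every characteristic. This completes the equivalence of $(1)$--$(6)$.

Suppose in addition that $I$ is not principal. Then no map $I\to R$ is surjective. Taking colons in the total quotient ring, we get $(R:I)=(\m:I)=y(B:IB)$, and so
\[\tr_R(I)=y\,(IB)(B:IB).\]
(For Ulrich modules this formula appears in \cite[Lemma 3.14]{CCHK25}.) Hence $(1)\Leftrightarrow(7)$.

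If $IB$ is invertible, then $K$ is projective of constant rank $\mu_R(I)-1$ over $B$, hence free, and \eqref{yK} gives $(8)$. Conversely, $R$-linear maps between torsion-free $B$-modules are $B$-linear. So $(8)$ implies that $K$ is free over $B$. The MCM $B$-module $IB$ then has finite projective dimension, and $(1)$ follows.

Finally, let $(x)$ be a reduction of $I$. If $IB$ is invertible, cancelling in $I^{j+1}B=xI^jB$ gives $IB=xB$. Then $\m I=\m x\subseteq(x)$, and $(x:I)=\m$ as $I\ne(x)$. The implication $(9)\Rightarrow(7)$ follows from $(x:I)\subseteq\tr_R(I)\ne R$.
\end{proof}

\begin{remark}\label{graded}
Let $d=1$ and suppose the conditions hold. Let $x_1,\dots,x_s$ minimally generate $I$, with $(x_1)$ a reduction, and let $e_1,\dots,e_s$ be the corresponding basis of $F$. Then \eqref{yK} reads $\Omega=\bigoplus_{i=2}^s\m\,(e_i-\frac{x_i}{x_1}e_1)$. For a homogeneous ideal in a numerical semigroup ring, the generator of least degree generates a reduction, and the $i$th summand is $\m(-|x_i|)$. This recovers \cite[Theorem 1.2]{LM24} together with its grading.
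\end{remark}

\begin{remark}
The restriction in $(6)$ is needed. Take $I=(a_1,a_2,a_3)$, generated by the first row, in the local ring defined by the $2\times2$ minors of a generic $2\times3$ matrix. Then $I$ is MCM and $X$ is regular, so $I\cO_X$ is invertible. One multigraded piece of $\m\bigwedge^2(I)$ is spanned by $a_1(a_2\wedge a_3)$, $a_2(a_3\wedge a_1)$ and $a_3(a_1\wedge a_2)$, subject only to the relations that any two sum to zero. This piece is nonzero in characteristic $2$.
\end{remark}

If $R$ is generically Gorenstein, then $\w$ is isomorphic to an ideal of positive grade \cite[Proposition 3.3.18]{BH93}. Theorem \ref{ideals} and Lemma \ref{canonical} give the following.

\begin{cor}\label{gorblowup}
Suppose $R$ is generically Gorenstein with a canonical module. Then $X$ is Gorenstein if and only if $\m\Ext^d_R(\w,R)=0$ and $\Ext^i_R(\w,R)$ has finite length for $0<i<d$. For $d=1$, these conditions hold if and only if $R$ is nearly Gorenstein.
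\end{cor}

For $d=1$ and $k$ infinite, the link between $R$ being nearly Gorenstein and $X$ being Gorenstein is already in \cite[Theorem 6.6]{HHS19} and \cite[Theorem 5.1]{GMP13}. The new point in that dimension is the condition on $\Ext$. We can now prove the affirmative half of Theorem \ref{intro2}.

\begin{theorem}\label{positive}
Suppose $R$ is generically Gorenstein with a canonical module, and $\m\Ext^i_R(\w,R)=0$ for $1\le i\le d$. If $(d,e)$ is not exceptional, then $R$ is nearly Gorenstein.
\end{theorem}

\begin{proof}
The case $d=1$ is Corollary \ref{gorblowup}. By \cite[Theorem 4.4]{DKT21}, a generically Gorenstein ring of type at most $2$ with $\m\Ext^i_R(\w,R)=0$ for $1\le i\le d$ is nearly Gorenstein, and this covers $e\le3$. So we assume $d\ge4$ and $e\ge4$, that is, $n\ge3$ and $r\ge3$.

By Corollary \ref{gorblowup} and Lemma \ref{canonical}, $E$ is Gorenstein and $\cL:=\wt{\w}$ is a line bundle with $L:=\cL|_E\cong\omega_E(n)$. Set $D:=L^{-1}(1)$ and $U:=X\setminus E$. Let $F\to\w$ be a minimal free cover with kernel $\Omega$. By Lemma \ref{transform} (1), we have $H^0(E,L)=\w/\m\w$ and $H^0(E,\cO_E(1))=\m/\m^2$, and all twists of $\cO_E$ and of $L$ have vanishing $H^1$ and $H^2$.

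We first verify the hypothesis of Proposition \ref{pencil}. The linear resolution of the bundle $\cL$ restricts to one of $L$, so $\wt\Omega|_E\otimes L$ is $0$-regular by Lemma \ref{reg} (1). Restrict \eqref{syz} to $E$ and tensor with $L(j)$. We find that $H^1(E,L^2(j))$ embeds in $H^2(E,\wt\Omega|_E\otimes L(j-1))$. With Lemma \ref{reg} (2), this gives
\begin{equation}\label{Lsquared}
H^1(E,L^2(j))=0=H^1(X,\cL^2(j))\quad\text{for all }j\ge-1.
\end{equation}
By Lemma \ref{duality} with $i=d-1$, the ideal $\m$ kills $H^1_\m(\w\otimes_R\w)$. This module is the cokernel of $\w\otimes_R\w\to H^0(U,\cL^2)$, a map whose image lies in $H^0(X,\cL^2)$. Hence
\[\m H^0(U,\cL^2)\subseteq H^0(X,\cL^2).\]
As $\m\cO_X=\cO_X(-E)$, every section of $\cL^2$ over $U$ thus extends to a section of $\cL^2(E)=\cL^2(-1)$. In particular, the inclusion $H^0(X,\cL^2(-1))\subseteq H^0(X,\cL^2(-2))$ is an equality. Now \eqref{restrict} and \eqref{Lsquared} give
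\[H^0(E,D^{-2})=H^0(E,L^2(-2))=0.\]

By Proposition \ref{pencil}, one of $L$ and $D$ is generated by two sections after base change to $\bar k$. Generating is an open condition on a pair of sections and $k$ is infinite, so a general pair defined over $k$ also works.

Suppose first that $L$ is generated by two sections. We may take them to be linearly independent, and we lift them to $u,v\in\w$. These generate $\cL$, so there is an exact sequence $0\to\cL^{-1}\to\cO_X^{\oplus2}\to\cL\to0$. Since $d\ge3$, we have $H^1(U,\cO_U)=0$, and each of $R$, $\w$ and $\Omega^*$ equals its module of sections over $U$. Taking cohomology on $U$ in this sequence and in the dual of \eqref{syz} gives
\[\w/(Ru+Rv)\cong H^1(U,\cL^{-1})\cong\operatorname{coker}(F^*\to\Omega^*)=\Ext^1_R(\w,R).\]
So $\m\w\subseteq Ru+Rv$. As $u,v$ are part of a minimal generating set, $\m\w=\m u+\m v$. We have $\mu_R(\m\w)=rd+1$ by Lemma \ref{transform} (1), and $\mu_R(\m)=r+d$. Thus $rd+1\le2(r+d)$, which is to say
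\[(r-2)(d-2)\le3.\]
This forces $r=3$ and $d\in\{4,5\}$. Then $(d,e)$ is exceptional, contrary to hypothesis.

So $D$ is generated by two sections, and there is an exact sequence
\[0\to L(-1)\to\cO_E^{\oplus2}\to D\to0.\]
It shows that $H^1(E,D(j))=0$ for all $j$. By Lemma \ref{reg} (2), $H^1(X,\cL^{-1}(2))=0$, so the two sections lift to maps $\cL\to\cO_X(1)$. On global sections these induce $f_0,f_1:\w\to\m$. Tensoring the last sequence with $L$ and using \eqref{Lsquared}, we see that $H^0(E,L)^{\oplus2}\to H^0(E,\cO_E(1))$ is surjective. This says that $f_0(\w)+f_1(\w)+\m^2=\m$. By Nakayama's lemma, $\m\subseteq\tr_R(\w)$.
\end{proof}

\begin{remark}\label{generic}
Suppose $A$ is a finite dimensional commutative local $k$-algebra with $\Ext^i_A(\omega_A,A)=0$ for all $i>0$. Put $B:=A[\![t]\!]$ and $R:=k+tB$. Then $R$ has dimension $1$ and minimal multiplicity, $X=\Spec B$, and $\wt{\w}\cong\omega_B$ by Lemma \ref{canonical}. Let $F_\bullet$ be the minimal free resolution of $\w$. As $\Ext^{i}_B(\omega_B,B)=0$ for all $i>0$, the sequences \eqref{syz} show that every map $\Omega^{i+1}_R(\w)\to\m$ extends to a map $F_i\to B$. These syzygies have no nonzero free summand and $\m B\subseteq R$, so $\m\Ext^i_R(\w,R)=0$ for all $i>0$. If $R$ is nearly Gorenstein, then its localization $A(\!(t)\!)$ is Gorenstein, and so is $A$. Thus Theorem \ref{positive} without the generically Gorenstein hypothesis would imply the Tachikawa conjecture for $A$.
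\end{remark}

\section{Counterexamples}\label{counter}

In this section we construct a counterexample to Question \ref{dkt} for every exceptional pair. Both of the required properties can be checked on the exceptional divisor.

\begin{prop}\label{criterion}
Suppose $R$ has a canonical module, $e\ge3$, and $E$ is Gorenstein. Set $D:=\omega_E^{-1}(1-n)$. Then $R$ is Gorenstein on the punctured spectrum, and the following hold:
\begin{enumerate}
\item If $D(1)$ is $0$-regular, then $\m\Ext^i_R(\w,R)=0$ for all $i>0$.
\item If $R$ is nearly Gorenstein, then $D$ is globally generated.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{canonical}, $X$ is Gorenstein and $\cL:=\wt{\w}$ is a line bundle with $\cL^{-1}(1)|_E=D$. Let $F_\bullet$ be the minimal free resolution of $\w$, and let $\cU_i$ be the strict transform of $\Omega^i_R(\w)$. By \eqref{syz}, the $\cU_i$ are vector bundles and there are exact sequences
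\begin{equation}\label{dualsyz}
0\to\cU_i^*(1)\to F_i^*\otimes\cO_X(1)\to\cU_{i+1}^*(2)\to0.
\end{equation}

For $(1)$, Lemma \ref{reg} (2) shows that $\cU_0^*(2)=\cL^{-1}(2)$ is $0$-regular. As $\cO_X(1)$ is $0$-regular, induction with \eqref{dualsyz} shows that every $\cU_i^*(2)$ is $0$-regular. In particular $H^1(X,\cU_i^*(1))=0$. Let $i\ge0$, $a\in\m$, and $f\in\Omega^{i+1}_R(\w)^*$. An Ulrich module over a nonregular ring has no nonzero free summand, so $f$ takes values in $\m$. Then $af$ takes values in $\m^2$ and defines a section of $\cU_{i+1}^*(2)$. By \eqref{dualsyz}, this section lifts to $H^0(X,F_i^*\otimes\cO_X(1))=\m F_i^*$. So $af$ extends to $F_i$, which means that $a$ kills the class of $f$ in $\Ext^{i+1}_R(\w,R)$.

For $(2)$, as $R$ is not Gorenstein, every map $\w\to R$ lands in $\m$ and so induces a map $\cL\to\cO_X(1)$. If $\tr_R(\w)=\m$, these maps are jointly surjective. So $\cL^{-1}(1)$ is globally generated, and hence so is $D$.
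\end{proof}

\begin{theorem}\label{negative}
Let $k$ be an algebraically closed field and let $(d,e)$ be exceptional. There is a standard graded Cohen-Macaulay $k$-algebra whose local ring $R$ at the homogeneous maximal ideal has the following properties: it has dimension $d$ and minimal multiplicity $e$, it is Gorenstein on the punctured spectrum, it satisfies $\m\Ext^i_R(\w,R)=0$ for all $i>0$, and it is not nearly Gorenstein.
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, it suffices to find a standard graded Cohen-Macaulay algebra $G$ of dimension $d$ and minimal multiplicity $e$ such that
\begin{itemize}
\item[$(\ast)$] $E=\Proj G$ is Gorenstein, $D(1)$ is $0$-regular, and $D$ has degree $-1$ on a line $\Lambda\subseteq E$.
\end{itemize}
Suppose $\ell$ is a linear nonzerodivisor on $G$ that vanishes on $\Lambda$. By adjunction, the bundle $D$ attached to $G/\ell G$ is the restriction of the one attached to $G$. Since $0$-regularity passes to hyperplane sections, $(\ast)$ passes from $G$ to $G/\ell G$. The multiplicity is unchanged and is still minimal.

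First let $e=4$. Let $G$ be defined by the $2\times2$ minors of the generic matrix
\[\begin{pmatrix}a_1&a_2&a_3&a_4\\ b_1&b_2&b_3&b_4\end{pmatrix}.\]
Then $d=5$ and $E=\PP^1\times\PP^3$, with $a_j=sz_j$ and $b_j=tz_j$. We have $\omega_E=\cO(-2,-4)$, so $D=\cO(-1,1)$. By the K\"unneth formula, $D(1)=\cO(0,2)$ is $0$-regular. Also $D$ has degree $-1$ on $\Lambda:=\PP^1\times\{(1:0:0:0)\}$. The linear forms
\[\ell_1:=b_2,\qquad\ell_2:=a_3,\qquad\ell_3:=a_4-b_4\]
cut out the locus $tz_2=sz_3=(s-t)z_4=0$, which is the union of $\Lambda$ and three other lines. So they form a regular sequence vanishing on $\Lambda$. Factoring them out one at a time gives examples with $d=4,3,2$.

Now let $e\ge5$ and set $b:=e-4$. Consider the surface scrolls
\[Y=\PP(\cO(1)\oplus\cO(b))\subseteq\PP^{b+2},\qquad Y'=\PP(\cO(1)\oplus\cO(2))\subseteq\PP^4,\]
of degrees $b+1$ and $3$. On each, write $H$ for the hyperplane class and $f$ for the class of a fiber. Let $C\subseteq Y$ be a section that is a line, so $C\sim H-bf$. Place $Y$ and $Y'$ in $\PP^{b+5}$ so that their spans meet exactly in $C$, and so that $C$ is a fiber of $Y'$. Let $G$ be the coordinate ring of $E:=Y\cup Y'$. The ideals of $Y$ and $Y'$ sum to the ideal of $C$, so the coordinate rings fit into an exact sequence
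\[0\to G\to k[Y]\oplus k[Y']\to k[C]\to0.\]
Hence $G$ is Cohen-Macaulay of dimension $3$. It has multiplicity $e$ and embedding dimension $b+6=e+2$, so its multiplicity is minimal.

The surfaces $Y$ and $Y'$ are smooth and meet scheme-theoretically in the smooth curve $C$. So the complete local rings of $E$ at closed points of $C$ are isomorphic to $k[\![x,y,z]\!]/(xy)$. Thus $E$ is Gorenstein, and $\omega_E$ restricts to $K_Y+C=-H-f$ on $Y$ and to $K_{Y'}+C=-2H+2f$ on $Y'$. Therefore $D|_Y=f$ and $D|_{Y'}=H-2f$. In particular $D$ has degree $-1$ on the section $\Lambda$ of $Y'$ that is a line. There are exact sequences
\[0\to\cO_Y\big((j-1)H+(b+1)f\big)\to D(j)\to\cO_{Y'}\big((j+1)H-2f\big)\to0.\]
For $j\ge0$, the outer terms have no higher direct images on $\PP^1$, and their direct images are (possibly empty) sums of line bundles of degree at least $-1$. So $H^1(D(j))=H^2(D(j))=0$. For $j=-1$, we have $H^2(\cO_{Y'}(-2f))=0$, while $H^2$ of the left term is dual to $H^0(\cO_Y(-2f))=0$. Hence $D(1)$ is $0$-regular, and $(\ast)$ holds with $d=3$. A hyperplane containing $\Lambda$ but neither $Y$ nor $Y'$ gives an example with $d=2$.
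\end{proof}

\begin{remark}\label{normal}
In characteristic $0$, the examples with $e=4$ can be made normal. Replace each $\ell_i$ by $\ell_i+g_i$, where $g_i$ is a general quadratic form. As the $\ell_i$ form a regular sequence, the associated graded rings of the successive local quotients do not change, so Proposition \ref{criterion} still applies. The linear system spanned by $\ell_i$ and the quadratic forms has no base point away from the vertex. By Bertini's theorem the quotients have isolated singularities. Being Cohen-Macaulay of dimension at least $2$, they are normal domains.
\end{remark}

\begin{remark}
A canonical ideal $I$ of any ring in Theorem \ref{negative} satisfies conditions $(1)$--$(5)$ of Theorem \ref{ideals}, yet $\tr_R(I)\ne\m$. So the restriction to $d=1$ in condition $(7)$ cannot be removed.
\end{remark}

\end{document}
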